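\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{Periodic orbits and abelian cycles \\ in groups of cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\qedsymbol}{$\diamond$}
\newcommand\Z{\mathbf{Z}}
\newcommand\F{\mathbf{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\PAut{PAut}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}

\begin{document}
\maketitle

\begin{abstract}
Salo showed that, on an alphabet $B\times C$ with $|B|\geq 2$ and $|C|\geq 3$,
the partitioned cellular automata form a finitely generated group containing a
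copy of every finitely generated group of one-dimensional reversible cellular
automata. We prove that this group is not finitely presented, and that neither
is any larger group of automata on the same alphabet. The obstruction is an
infinite family of $2$-torsion abelian cycles, detected by Stiefel--Whitney
classes of the actions on periodic orbits.

We also show that the automorphism group of every infinite irreducible shift of
finite type has a finitely generated subgroup lying in no finitely presented
subgroup, and that its only finitely presented normal subgroups consist of
powers of the shift.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a finite alphabet and let $\Gamma$ be a finitely generated group,
acting on $A^\Gamma$ by $(\gamma x)_\delta=x_{\gamma^{-1}\delta}$. A
\emph{subshift} is a closed invariant subset $X\subset A^\Gamma$, and $\Aut(X)$
is the group of homeomorphisms of $X$ commuting with $\Gamma$. The elements of
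$\Aut(A^\Gamma)$ are the \emph{reversible cellular automata}. When $\Gamma=\Z$
we write $\sigma$ for the shift $(\sigma x)_i=x_{i+1}$.

The group $\Aut(A^\Z)$ has been studied since Hedlund \cite{He}. It permutes
the finitely many shift orbits of each period, and the signs of these
permutations are homomorphisms to $\Z/2$; see Boyle--Krieger \cite{BK} and
Boyle--Lind--Rudolph \cite{BLR}. They show that $\Aut(A^\Z)$ is not finitely
generated when $|A|\geq2$.

There are nevertheless very large finitely generated subgroups. Suppose that
$A=B\times C$ with $2\leq|B|\leq|C|$, and write a configuration as a pair of
\emph{tracks} $(y,z)\in B^\Gamma\times C^\Gamma$. The group $\Sym(A)$ acts letter
by letter, and each $\gamma\in\Gamma$ gives a \emph{partial shift}
$$s_\gamma(y,z)=(y,z'),\qquad z'_\delta=z_{\delta\gamma}.$$
The group $\PAut_\Gamma[B;C]$ of \emph{partitioned cellular automata} is
generated by $\Sym(A)$ and the partial shifts of the two tracks. It is finitely
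generated. Salo \cite{Sa} proved that if $|A|\geq6$ then $\PAut_\Z[B;C]$
contains a copy of every finitely generated group of one-dimensional reversible
cellular automata, on any alphabet.

A finite presentation of this group would be a finite list of identities
between partitioned automata which implies all the others. To our knowledge it
has not been known whether such a list exists for any alphabet with $|A|\geq6$,
or whether one can be obtained by allowing further automata as generators.

\bigskip
\noindent
{\bf Problem: }
Decide whether $\PAut_\Gamma[B;C]$, or some subgroup of $\Aut(A^\Gamma)$
containing it, is finitely presented.

\paragraph{Partitioned automata.}
A finitely presented group has finitely generated second homology, so the
following theorem gives a negative answer. For an abelian group $E$ we write
$E^{(\infty)}$ for the direct sum of countably many copies of $E$.

\begin{theorem}
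\label{theorem:paut}
Let $\Gamma$ be a finitely generated group with infinitely many subgroups of
finite index, for example $\Z^d$. Suppose that $|A|\geq8$, or that $|A|=6$ and
$\Gamma=\Z$. Then for every group $G$ with
$$\PAut_\Gamma[B;C]\leq G\leq\Aut(A^\Gamma),$$
the group $H_2(G,\Z)$ has a direct summand $(\Z/2)^{(\infty)}$. In particular
$G$ is not finitely presented, and is not of type $FP_2$.
\end{theorem}

The one-dimensional \emph{block automata} in the sense of Margolus \cite{Ma} are
built from maps of $B^\Z$ which apply a single permutation of $B^2$ either to
all pairs $(x_{2i},x_{2i+1})$ or to all pairs $(x_{2i-1},x_{2i})$.

\begin{corollary}
\label{corollary:all}
The group $\PAut_\Z[B;C]$ is not finitely presented for any $|B|,|C|\geq2$. For
$|B|\geq3$, the group generated by the block automata on $B^\Z$ is not finitely
presented.
\end{corollary}

The case $|B|=|C|=2$ is not new. There the group is linear \cite{Sa}, and the
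statement follows from a theorem of Stuhler \cite{St}.

\paragraph{Shifts of finite type.}
The phenomenon does not depend on a product structure on the alphabet, and it
occurs in all higher degrees. Let $\Alt_\infty$ be the group of finitely
supported even permutations of $\{1,2,\ldots\}$. The group
$H_k(\Alt_\infty,\Z)$ is finite and nonzero for every $k\geq2$; see
\S\ref{alternating}.

\begin{theorem}
\label{theorem:sft}
Let $X$ be an infinite irreducible shift of finite type over $\Z$. There is a
finitely generated perfect subgroup $\Lambda\leq\Aut(X)$ such that, for every
$G$ with $\Lambda\leq G\leq\Aut(X)$ and every $k\geq2$, the group $H_k(G,\Z)$
has a direct summand $H_k(\Alt_\infty,\Z)^{(\infty)}$.
\end{theorem}

Thus $\Aut(X)$ is not an increasing union of finitely presented groups. For the
full shift, Ryan \cite{Ry} showed that the center of $\Aut(X)$ is
$\langle\sigma\rangle$, and Frisch--Schlank--Tamuz \cite{FST} showed that it
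contains every amenable normal subgroup. We prove that the same holds for
finitely presented normal subgroups.

\begin{theorem}
\label{theorem:normal}
Let $X$ be as in Theorem \ref{theorem:sft}, and let $G$ be a subnormal subgroup
of $\Aut(X)$ not contained in $\langle\sigma\rangle$. Then $H_k(G,\Z)$ has a
direct summand $H_k(\Alt_\infty,\Z)^{(\infty)}$ for every $k\geq2$. Hence a
subnormal subgroup of $\Aut(X)$ is finitely presented if and only if it lies in
$\langle\sigma\rangle$.
\end{theorem}

This applies to the commutator subgroup, on which all the sign homomorphisms
vanish. Our theorems concern subgroups in their given position in $\Aut(X)$, or
their conjugates. We do not decide whether some finitely presented group of
automata contains a subgroup which is only abstractly isomorphic to
$\PAut_\Z[B;C]$.

\paragraph{Spin classes and abelian cycles.}
The sign of a permutation is the first Stiefel--Whitney class of the permutation
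representation. We use the second class, which defines Schur's double cover of
the alternating group. Each period gives one such class on $\Aut(X)$. We show
that infinitely many of them are independent on $G$ by evaluating them on tori
made from commuting involutions.

Evaluating pulled-back mod $2$ classes on abelian cycles is a known technique;
Brendle--Farb \cite{BF} use it for the Torelli group. An infinite Schur
multiplier is also a familiar obstruction to finite presentation, as in
\cite{Gr}. Our constructions use the marker method of \cite{He,BLR}, and the
device of computing conjunctions by commutators, which is used for circuits in
\cite{Ba,BKS} and for automata in \cite{Sa}.

\section{The periodic orbit representations}

In this section we define the homomorphisms along which classes will be pulled
back, and collect the facts we need about their target.

\subsection{Actions on periodic orbits}

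Let $X\subset A^\Gamma$ be a subshift, and let $N$ be a normal subgroup of
finite index in $\Gamma$. The points of $X$ fixed by $N$ are those which are
constant on each coset of $N$. Let $\Omega_N$ be the finite set of
$\Gamma$-orbits of such points. The group $\Aut(X)$ permutes $\Omega_N$.

Number the elements of $\Omega_N$ by $3,4,\ldots$, and multiply each odd
permutation of $\Omega_N$ by the transposition $(12)$. This defines a
homomorphism
$$\rho_N:\Aut(X)\to\Alt_\infty.$$
When $\Gamma=\Z$ and $N=n\Z$ we write $\Omega_n$ and $\rho_n$.

\subsection{Homology of alternating groups}
\label{alternating}

For each $k$, the inclusion $\Alt_m\to\Alt_\infty$ induces an isomorphism on
$H_k(-,\Z)$ once $m$ is large enough; this is a theorem of Hausmann \cite{Ha}.
In particular $H_k(\Alt_\infty,\Z)$ is finite for $k\geq1$.

Let $w_j\in H^j(\Alt_\infty,\F_2)$ be the Stiefel--Whitney classes of the
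permutation representation. Consider the subgroup of $\Alt_{2n}$ consisting of
the even products of $n$ fixed disjoint transpositions. Its mod $2$ cohomology
is the domain $\F_2[x_1,\ldots,x_n]/(x_1+\cdots+x_n)$. The class $w_j$ restricts
to the $j$th elementary symmetric polynomial, which is nonzero in this ring for
$2\leq j\leq n$.

Now $w_j^2$ is the reduction of a Chern class, and $w_{2j+1}$ is the reduction
of the integral Bockstein of $w_{2j}$; see \cite{MS}. So for $k\geq2$ and large
$n$ we have $H^{k+1}(\Alt_{2n},\Z)\neq0$. By universal coefficients and
stability, $H_k(\Alt_\infty,\Z)\neq0$ for all $k\geq2$.

\paragraph{A splitting lemma.}
The following observation will turn independence into a direct summand.

\begin{lemma}
\label{lemma:split}
Let $E$ be a finite abelian group and $M$ an abelian group. Suppose that
$\iota_i:E\to M$ and $p_i:M\to E$, for $i\geq1$, satisfy $p_i\iota_i=\mathrm{id}$,
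and $p_j\iota_i=0$ whenever $j<i$. Then the sum $\iota:E^{(\infty)}\to M$ of the
$\iota_i$ is split injective.
\end{lemma}

\begin{proof}
Let $p=(p_j):M\to\prod_jE$. The endomorphism $T$ of $\prod_jE$ given by
$(Te)_j=\sum_{i\leq j}p_j\iota_i(e_i)$ is unitriangular, hence invertible, and
$T^{-1}p\iota$ is the inclusion $E^{(\infty)}\subset\prod_jE$. This subgroup is
pure and has bounded exponent, so it is a direct summand
\cite[Theorem 7]{Ka}. Following $T^{-1}p$ by a retraction gives a left inverse
of $\iota$.
\end{proof}

\section{Abelian cycles of partitioned automata}

Here we give a criterion for $H_2(G,\Z)$ to be infinitely generated, and verify
it for partitioned automata.

\subsection{Abelian cycles}

Two commuting elements $f,g\in G$ define a map from the torus to the classifying
space of $G$. The image $\{f,g\}\in H_2(G,\Z)$ of the fundamental class is their
\emph{abelian cycle}. Let
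$$V=\{1,(12)(34),(13)(24),(14)(23)\}$$
be the Klein four-group.

\begin{proposition}
\label{proposition:klein}
Let $G\leq\Aut(X)$. Suppose that there are subgroups $V_i\leq G$ isomorphic to
$V$, and normal subgroups $N_i$ of finite index in $\Gamma$, for $i\geq1$, such
that:
\begin{enumerate}
\item $V_i$ acts trivially on $\Omega_{N_j}$ for $j<i$;
\item on $\Omega_{N_i}$, the group $V_i$ has one orbit of size four and fixes
every other element.
\end{enumerate}
Then $H_2(G,\Z)$ has a direct summand $(\Z/2)^{(\infty)}$ spanned by abelian
cycles.
\end{proposition}

\begin{proof}
Let $f_i,g_i$ generate $V_i$, and put $c_i=\{f_i,g_i\}$. We have
$2c_i=\{f_i^2,g_i\}=0$. Define $p_j:H_2(G,\Z)\to\Z/2$ by evaluating
$\rho_{N_j}^*w_2$. The first condition gives $p_j(c_i)=0$ for $j<i$.

By the second condition, the real permutation representation of $V_i$ given by
$\rho_{N_i}$ is the regular representation plus a trivial one. Let $u,v$ be the
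standard basis of the first mod $2$ cohomology of the torus, so that
$u^2=v^2=0$. The associated flat bundle on the torus has total Stiefel--Whitney
class
$$(1+u)(1+v)(1+u+v)=1+uv.$$
Thus $p_i(c_i)=1$, and Lemma \ref{lemma:split} applies with $E=\Z/2$.
\end{proof}

\subsection{Calculations with controlled permutations}
\label{controlled}

Let $A=B\times C$ with $2\leq|B|\leq|C|$. We will use only the subgroup
$$\cP=\langle\, s_\gamma^{-1}\Sym(A)\,s_\gamma:\gamma\in\Gamma\,\rangle$$
of $\PAut_\Gamma[B;C]$. It is normalized by every $s_\gamma$. Our convention for
commutators is $[f,g]=fgf^{-1}g^{-1}$.

\paragraph{Controlled permutations.}
For $\pi\in\Sym(A)$ and a clopen set $U\subset A^\Gamma$, define a continuous
equivariant map $\pi_U$ by
$$
\pi_U(x)_\delta=
\begin{cases}
\pi(x_\delta)&\text{if }\delta^{-1}x\in U,\\
x_\delta&\text{otherwise.}
\end{cases}
$$
Fix a partition of $A$. Suppose that $\pi$ and $\tau$ preserve each part, and
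that membership of $x$ in $U$ and in $U'$ depends only on the parts containing
the letters of $x$. Then $\pi_U$ and $\tau_{U'}$ do not change the sets of
positions at which they act. So they are automorphisms, and
\begin{equation}
\label{eq:commutator}
\pi_U\tau_U=(\pi\tau)_U,\qquad [\pi_U,\tau_{U'}]=[\pi,\tau]_{U\cap U'}.
\end{equation}

For a finite set $J\subset\Gamma$ and a set $S\subset A$ preserved by $\pi$, we
write $\pi_{J,S}$ for $\pi_U$, where $U=\{x:x_\gamma\in S\text{ for all
}\gamma\in J\}$. This automorphism applies $\pi$ at $\delta$ exactly when
$x_{\delta\gamma}\in S$ for all $\gamma\in J$. For $\theta\in\Sym(A)$ we have
\begin{equation}
\label{eq:conjugate}
\theta\,\pi_{J,S}\,\theta^{-1}=(\theta\pi\theta^{-1})_{J,\theta S}.
\end{equation}

If $S=B\times\{c\}$ and $\pi=\beta\times\mathrm{id}$, then $\pi_{J,S}$ reads only
the second track and changes only the first. In this case
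\begin{equation}
\label{eq:translate}
s_\gamma^{-1}\pi_{J,S}\,s_\gamma=\pi_{J\gamma,S}.
\end{equation}

\begin{lemma}
\label{lemma:gates}
Suppose that $|A|\geq8$, and name five of its letters $1,2,3,4,*$. Then
$v_{J,\{*\}}\in\cP$ for every $v\in V$ and every finite $J\subset\Gamma$.
\end{lemma}

\begin{proof}
We first claim that $\tau_{\{\gamma\},S}\in\cP$ whenever $\gamma\in\Gamma$,
$|S|=|B|$ and $\tau\in\Alt(A\setminus S)$. By (\ref{eq:conjugate}) we may assume
that $S=B\times\{c\}$. Let $\pi=\beta\times\mathrm{id}$ with $\beta\neq1$, and
let $e$ be the identity of $\Gamma$. The map $\pi_{\{e\},S}$ lies in $\Sym(A)$,
so $\pi_{\{\gamma\},S}\in\cP$ by (\ref{eq:translate}).

The set of $\tau\in\Sym(A\setminus S)$ with $\tau_{\{\gamma\},S}\in\cP$ is a
normal subgroup of $\Sym(A\setminus S)$. By (\ref{eq:commutator}) it contains
$[\pi,\theta]$ for all $\theta\in\Sym(A\setminus S)$. Here $\pi$ acts
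nontrivially on $A\setminus S$, and
$$|A\setminus S|=|B|(|C|-1)\geq6.$$
So this normal subgroup is nontrivial and contains $\Alt(A\setminus S)$, as
claimed.

Now put $D=\{1,2,3,4\}$, and partition $A$ into $D$ and singletons. Consider the
sets
\begin{equation}
\label{eq:cylinders}
\{x:x_\gamma\in S\},\qquad\text{where }\gamma\in\Gamma,\quad
*\in S\subset A\setminus D,\quad |S|=|B|.
\end{equation}
For each such set $U'$ the claim gives $(123)_{U'}\in\cP$. The map
$v\mapsto[v,(123)]$ is a bijection of $V$. Starting from $V\leq\Sym(A)$ and
applying (\ref{eq:commutator}) repeatedly, we get $v_U\in\cP$ for every $v\in V$
and every finite intersection $U$ of sets (\ref{eq:cylinders}). Since
$|A\setminus D|>|B|$, the sets $S$ in (\ref{eq:cylinders}) have intersection
$\{*\}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:paut}]
We prove the conclusion for every $G$ containing $\cP$. Suppose that $|A|\geq8$.
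The hypothesis on $\Gamma$ provides a strictly decreasing chain
$N_1>N_2>\cdots$ of normal subgroups of finite index. Let $J_i$ be a set of
representatives for the nontrivial cosets of $N_i$, and put
$$V_i=\{v_{J_i,\{*\}}:v\in V\}.$$
This is a subgroup of $\cP$ by Lemma \ref{lemma:gates}.

Let $x$ be fixed by $N_j$, with $j<i$. Some $\gamma\in J_i$ lies in $N_j$, and
then $x_{\delta\gamma}=x_\delta$ for all $\delta$. So the control condition can
hold at $\delta$ only if $x_\delta=*$. Hence $V_i$ fixes $x$.

A point fixed by $N_i$ is moved by $V_i$ exactly when it carries a letter of $D$
on one coset of $N_i$ and the letter $*$ on all the others. These points form
four $\Gamma$-orbits, indexed by $D$, and $V_i$ permutes them as $V$ permutes
$D$. Proposition \ref{proposition:klein} therefore applies.

On six letters the groups $V_i$ take more work to construct, and we do this in
the Appendix.
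\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:all}]
For the first statement only $|B|=|C|=2$ remains. Let $R=\F_2[t^{\pm1}]$. The
group $\Sym(A)$ is the affine group of $\F_2^2$, and the partial shifts are the
invertible diagonal matrices over the Euclidean ring $R$. So, as noted in
\cite{Sa}, our group is $\F_2^2\rtimes\GL_2(R)$. It contains
$\SL_2(R)\times\langle t\rangle$ with finite index, and $\SL_2(R)$ is not
finitely presented \cite{St}.

For the second statement, identify $B^\Z$ with $(B\times B)^\Z$ by $y_i=x_{2i}$
and $z_i=x_{2i+1}$. The two kinds of block maps become $\Sym(A)$ and
$s_1\Sym(A)s_1^{-1}$. If $\theta\in\Sym(A)$ exchanges the tracks, then
$s_1\theta s_1^{-1}\theta=s_2\sigma^{-1}$. Since $\sigma$ is central, the group
generated by the block maps is normalized by $s_2$. It therefore equals $\cP$,
to which the preceding proof applies.
\end{proof}

\section{Marker automorphisms and higher homology}

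We now take $\Gamma=\Z$, and let $X$ be an infinite irreducible shift of finite
type. Up to conjugacy, $X$ is the space of bi-infinite edge paths in a strongly
connected finite directed graph \cite{LM}.

\subsection{Marker sets}
\label{markers}

Fix a base vertex. A \emph{loop} will mean a nonempty closed path at this
vertex. Every loop is uniquely a word in the \emph{first-return loops}, those
which visit the base vertex only at their ends. Since $X$ is infinite there are
at least two first-return loops; call two of them $a$ and $b$.

A \emph{marker set of length $n$} is a set $\cW$ of loops with $n$ edges, such
that no nonempty proper suffix of a member is a prefix of a member. Distinct
occurrences of members of $\cW$ in a point of $X$ are then disjoint.

A permutation $\pi$ of $\cW$ acts on $X$ by replacing each occurrence of each
$W\in\cW$ by $\pi(W)$. This creates no occurrence in a new position, since such
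an occurrence would overlap one of the replacements. We obtain an embedding
$\Sym(\cW)\leq\Aut(X)$. Its elements are called \emph{marker automorphisms}.

We will recognize marker sets by the following test. Fix $K\geq2$. A set of
loops of equal length is a marker set if each member has the form
\begin{equation}
\label{eq:marker}
a^Ku,\qquad\text{where $u$ begins and ends with $b$ and does not contain $a^K$.}
\end{equation}
Indeed, a path which is both a prefix and a suffix is a loop, hence a word in
first-return loops. Being a suffix, it ends with $b$. Being a prefix, it then
begins with $a^K$. But $a^K$ occurs only at the start of a member.

\begin{proposition}
\label{proposition:markers}
Suppose that $G\leq\Aut(X)$ contains $\Alt(\cW)$ for marker sets $\cW$ of
arbitrarily large cardinality. Then $H_k(G,\Z)$ has a direct summand
$H_k(\Alt_\infty,\Z)^{(\infty)}$ for every $k\geq2$.
\end{proposition}

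\begin{proof}
Fix $k$. Choose such marker sets $\cW_1,\cW_2,\ldots$ of lengths
$n_1<n_2<\cdots$, all with cardinality in the stable range for $H_k$.

A point of period $n<n_i$ contains no member of $\cW_i$, since an occurrence
would overlap its own translate. So $\rho_{n_j}$ is trivial on $\Alt(\cW_i)$ for
$j<i$.

A point of period $n_i$ which contains $W\in\cW_i$ is a shift of
$\cdots WWW\cdots$, and different $W$ give different orbits. So $\rho_{n_i}$
maps $\Alt(\cW_i)$ isomorphically onto a conjugate of the standard subgroup
$\Alt_{|\cW_i|}\leq\Alt_\infty$. It therefore identifies $H_k(\Alt(\cW_i),\Z)$
with the finite group $E=H_k(\Alt_\infty,\Z)$.

Now apply Lemma \ref{lemma:split}, with $\iota_i$ induced by the inclusion
$\Alt(\cW_i)\leq G$ and $p_j$ induced by $\rho_{n_j}$.
\end{proof}

\noindent
{\bf Remark. }
Conjugation in $\Aut(X)$ does not affect these computations. If $G\leq\Aut(X)$
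has a presentation with $r$ relators, then $H_2(G,\Z)$ is generated by $r$
elements. The proof of Proposition \ref{proposition:klein} then shows that $G$
can contain conjugates of groups $\Alt(\cW)$ with $|\cW|\geq4$ for at most $r$
different lengths. In particular, no finitely presented subgroup of $\Aut(X)$
contains a conjugate of every finite subgroup.

\subsection{The group \boldmath$\Lambda$}

Let $C$ be a set with five elements. By (\ref{eq:marker}), the fifteen loops
$a^2b^jab^{16-j}$, for $1\leq j\leq15$, form a marker set. Index them by
$\{0,1,2\}\times C$. We call an occurrence of one of these loops a \emph{cell},
and the two coordinates of its index its \emph{color} and its \emph{content}.

A word $w\in\{0,1,2\}^r$ is \emph{proper} if $r\geq2$ and consecutive letters are
different. An occurrence of $w$ in a point of $X$ is a string of $r$ abutting
cells whose colors spell $w$. For $w$ proper, $1\leq i<r$ and
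$\pi\in\Alt(C^2)$, let $\pi\langle w,i\rangle$ apply $\pi$ to the contents of
the $i$th and $(i+1)$st cells of every occurrence of $w$. These pairs of cells
are disjoint, because $w_i\neq w_{i+1}$. Positions and colors of cells are
unchanged, so $\pi\langle w,i\rangle\in\Aut(X)$.

Define $\Lambda$ to be the group generated by the $\pi\langle w,1\rangle$ with
$w$ proper of length two. It is generated by six copies of $\Alt_{25}$, so it is
finitely generated and perfect.

\begin{lemma}
\label{lemma:words}
Every $\pi\langle w,i\rangle$ lies in $\Lambda$.
\end{lemma}

\begin{proof}
We use induction on the length $r$ of $w$, the case $r=2$ being the definition.
Let $r\geq3$. Let $w'$ and $w''$ be obtained from $w$ by deleting the last and
the first letter, respectively. If $2\leq i\leq r-2$, then
$$[\pi\langle w',i\rangle,\ \tau\langle w'',i-1\rangle]
=[\pi,\tau]\langle w,i\rangle,$$
and we are done because $\Alt(C^2)$ is perfect.

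Suppose that $i=1$, and choose $1\neq\alpha\in\Alt(C)$. The element
$(\alpha\times\mathrm{id})\langle w'',1\rangle$ of $\Lambda$ applies $\alpha$ to
the first cell of each occurrence of $w''$. Such a cell belongs to an occurrence
of $w_1w_2$ exactly when it is the second cell of an occurrence of $w$. Hence
$$[(\alpha\times\mathrm{id})\langle w'',1\rangle,\ \tau\langle w_1w_2,1\rangle]
=[\mathrm{id}\times\alpha,\tau]\langle w,1\rangle$$
for all $\tau\in\Alt(C^2)$. So the subgroup
$\{\pi:\pi\langle w,1\rangle\in\Lambda\}$ of $\Alt(C^2)$ is nontrivial.
Conjugation by the elements $\tau\langle w_1w_2,1\rangle$ shows that it is
normal, so it is all of $\Alt(C^2)$. The case $i=r-1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sft}]
Let $w=2(01)^m$, of length $r=2m+1\geq3$. Let $\cW$ be the set of concatenations
of $r$ cells whose colors spell $w$. Overlapping cells coincide, and the color
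$2$ occurs only at the start of $w$. So $\cW$ is a marker set. Reading contents
identifies it with $C^r$. By Proposition \ref{proposition:markers}, it is enough
to show that $\Alt(C^r)\leq\Lambda$. This is a standard fact about reversible
gates (compare \cite{BKS}), and we recall the argument.

By Lemma \ref{lemma:words}, $\Lambda$ contains $\Alt(C^2)$ acting on any two
adjacent coordinates of $C^r$. The exchange of the two factors of $C^2$ is a
product of ten transpositions, so it is even. Hence $\Lambda$ contains
$\Alt(C^2)$ acting on any two coordinates.

In particular, we can apply any $\alpha\in\Alt(C)$ to one coordinate on
condition that another coordinate has a given value. Since $\Alt(C)$ is perfect,
commutators allow us to impose a condition on all the other coordinates at once.
Thus $\Lambda$ contains the alternating group of each coordinate line in $C^r$.
The alternating groups of two intersecting sets of size at least three generate
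the alternating group of their union. Any two points of $C^r$ are joined by a
chain of lines, so $\Alt(C^r)\leq\Lambda$.
\end{proof}

\section{Normal subgroups}

Let $X$ be as in the previous section. Boyle--Krieger \cite{BK} proved that an
automorphism of an irreducible shift of finite type which preserves every
periodic orbit is a power of $\sigma$. We use this to displace a group of marker
automorphisms.

\begin{proposition}
\label{proposition:displace}
Let $f\in\Aut(X)\setminus\langle\sigma\rangle$ and let $m\geq1$. There is a
marker set $\cW$ with $m$ elements such that $\Sym(\cW)$ commutes elementwise
with $f\Sym(\cW)f^{-1}$.
\end{proposition}

\begin{proof}
Choose a periodic orbit $O$ with $fO\neq O$. Take the base vertex on $O$, and let
$p$ be a loop whose repetitions give $O$. After exchanging $a$ and $b$ if
necessary, $p$ is not a power of $a$. Write $|p|$ for its number of edges and fix
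$K>2|p|$. Choose $R$ so that $(fx)_i$ and $(f^{-1}x)_i$ depend only on
$x_{i-R},\ldots,x_{i+R}$. For an integer $L$ to be chosen, let $\cW$ consist of
the loops
$$a^K\,b\,p^L\,(b^jab^{m+1-j})\,p^L\,b,\qquad 1\leq j\leq m.$$
This is a marker set by (\ref{eq:marker}).

Call an interval of $\Z$ occupied in $x$ by a member of $\cW$ a \emph{block} of
$x$, and call the part occupied by the bracketed factor its \emph{core}. A
\emph{shadow block} of $x$ is a block of $f^{-1}x$.

\medskip
\noindent
{\bf Separation.}
We claim that there is a constant $M$, independent of $L$ and $x$, such that a
block $I$ and a shadow block $J$ of $x$ always satisfy $|I\cap J|\leq M$. Each of
$I$ and $J$ consists of two stretches $p^L$ and a bounded number of other
positions. If $I\cap J$ is long enough, it therefore contains an interval of
length $|p|+2R$ on which $x$ agrees with some $x'\in O$ and $f^{-1}x$ agrees with
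some $y'\in O$. Then $fy'$ and $x'$ agree at $|p|$ consecutive positions. Both
have period $|p|$, so $fy'=x'$. This contradicts $fO\neq O$ and proves the claim.

Now fix $L>M+2R$. Suppose that $I$ contained a position within $R$ of the core
of $J$. Since $I$ and $J$ have the same length, $I$ would also contain an
endpoint of $J$, giving $|I\cap J|\geq L-R>M$. So no block comes within $R$ of
the core of a shadow block. For the same reason, no shadow block comes within
$R$ of the core of a block.

\medskip
\noindent
{\bf Commutation.}
Let $g,h\in\Sym(\cW)$ and put $h'=fhf^{-1}$. The map $g$ changes $x$ only in the
cores of blocks. The map $h'$ changes $x$ only within $R$ of the cores of shadow
blocks. By separation, $h'x$ agrees with $x$ on each block of $x$, and
$f^{-1}gx$ agrees with $f^{-1}x$ on each shadow block of $x$. Applying this also
to $h^{-1}$ and $g^{-1}$, we see that $x$ and $h'x$ have the same blocks, and
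that $x$ and $gx$ have the same shadow blocks.

If $i$ lies in the core of a block, it follows that
$$(gh'x)_i=(gx)_i=(h'gx)_i.$$
If $i$ lies within $R$ of the core of a shadow block $J$, then
$[i-R,i+R]\subset J$. The points $hf^{-1}gx$ and $hf^{-1}x$ agree on $J$, so
$$(h'gx)_i=(h'x)_i=(gh'x)_i.$$
At every other position both $gh'x$ and $h'gx$ agree with $x$. Hence $gh'=h'g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:normal}]
Let $G=G_0\lhd G_1\lhd\cdots\lhd G_l=\Aut(X)$, and choose
$f\in G\setminus\langle\sigma\rangle$. For $m\geq5$ take $\cW$ as in Proposition
\ref{proposition:displace}, and put $H=\Alt(\cW)$. We use the double commutator
argument familiar from groups of homeomorphisms \cite{Ep}. Since $H$ commutes
with $fHf^{-1}$, we have
$$[[g,f],h]=[g,h]\qquad\text{for all }g,h\in H.$$
If $H\leq G_{i+1}$, then the left side lies in $G_i$, and so $H=[H,H]\leq G_i$.
By descending induction $H\leq G$. As $m$ was arbitrary, Proposition
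\ref{proposition:markers} gives the first statement. The second follows by
taking $k=2$, since subgroups of $\langle\sigma\rangle$ are cyclic.
\end{proof}

\section*{Appendix: The case of six letters in Theorem \ref{theorem:paut}}

Let $\Gamma=\Z$, $|B|=2$ and $|C|=3$. We construct subgroups $V_r\leq\cP$, for
$r\geq1$, which satisfy Proposition \ref{proposition:klein} with
$N_r=(2r+1)\Z$.

Let $\beta$ be the nontrivial permutation of $B$ and let $c\in C$. Name the
letters $1,\ldots,6$ so that $S=B\times\{c\}=\{5,6\}$ and
$\pi=\beta\times\mathrm{id}=(12)(34)(56)$. Put $D=\{1,2,3,4\}$.

\paragraph{Control by pairs.}
We claim that $\pi_{J,S}$ and $v_{J,S}$ lie in $\cP$ for all finite $J\subset\Z$
and all $v\in V$. Suppose that $\pi_{J,S}\in\cP$. The commutators $[\pi,\theta]$
with $\theta\in\Sym(D)$ generate $V$, so $v_{J,S}\in\cP$ by
(\ref{eq:commutator}). Consequently $\cP$ contains
$$\pi_{J,S}\cdot((12)(34))_{J,S}=(56)_{J,S}=\pi_{J\cup\{0\},S}.$$
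By (\ref{eq:translate}) it also contains $\pi_{J+j,S}$ for all $j$. Every finite
set is obtained from the empty set by adjoining $0$ and translating, and
$\pi_{\emptyset,S}=\pi$. This proves the claim.

\paragraph{Control by triples.}
A partial shift of the first track is $s_{-j}\sigma^j$ for some $j$, so it
normalizes $\cP$. We may therefore use (\ref{eq:translate}) with the tracks
exchanged. Together with (\ref{eq:conjugate}), it shows that
$\tau_{\{j\},T}\in\cP$ whenever $|T|=3$ and $\tau$ is the product of a
transposition in $T$ and a transposition in $A\setminus T$. In particular $\cP$
contains
$$h_j=((12)(34))_{\{j\},\{1,2,5\}},\qquad k_j=((12)(56))_{\{-j\},\{1,2,3\}}.$$

\paragraph{Windows.}
Fix $r\geq1$. Call a position $i$ of $x$ \emph{isolated} if $x_i\in D$ and
$x_{i+j}\in S$ for $0<|j|\leq2r$. Its \emph{window} is $[i-r,i+r]$. Distinct
windows are disjoint, and the content of a window is an element of
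$Y=D\times S^{2r}$.

Let $\cR\leq\cP$ be generated by $\Sym(D)$ and the $h_j,k_j$ with $0<|j|\leq r$.
These generators preserve the set of positions carrying a letter of $S$, and
hence the windows. On the window at $i$ they act as follows:
\begin{itemize}
\item $\theta\in\Sym(D)$ applies $\theta$ to $x_i$;
\item $h_j$ applies $(12)(34)$ to $x_i$ if $x_{i+j}=5$;
\item $k_j$ applies $(56)$ to $x_{i+j}$ if $x_i\neq4$.
\end{itemize}
This defines a homomorphism $\lambda:\cR\to\Sym(Y)$.

Outside the windows, the effect of a generator does not depend on the contents
of the windows. For $h_j$, this is because a letter of $D$ outside the windows
is more than $r$ away from every window. For $k_j$, a position outside the
windows never reads an isolated position, and every other position of a window
carries a letter outside $\{1,2,3\}$.

For $\phi\in\Sym(Y)$, let $\widehat\phi$ be the automorphism which applies
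$\phi$ to every window and changes nothing else. By what we have just seen,
$$g\,\widehat\phi\,g^{-1}=\bigl(\lambda(g)\phi\lambda(g)^{-1}\bigr)^{\wedge}
\qquad\text{for }g\in\cR.$$
So the group $\Phi=\{\phi:\widehat\phi\in\cP\}$ is normalized by $\lambda(\cR)$.
It contains $V$, acting on the factor $D$ of $Y$, because $\widehat v=v_{J,S}$
for $J=\{j:0<|j|\leq2r\}$.

\paragraph{The groups \boldmath$V_r$.}
Fix $j$ with $0<|j|\leq r$, and consider permutations of the pair
$(x_i,x_{i+j})\in D\times S$. For each $d\in D$, a conjugate of $\lambda(k_j)$ by
$\Sym(D)$ flips $x_{i+j}$ exactly when $x_i\neq d$. The product of these for
$d=2,3,4$ is the transposition of $(1,5)$ and $(1,6)$. Conjugating by
$\lambda(h_j)$ and by $\Sym(D)$ gives the transposition of $(d,5)$ and $(d',6)$
for all $d,d'\in D$. These generate $\Sym(D\times S)$.

In particular $\lambda(\cR)$ contains the permutation $t_j$ of $Y$ which applies
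$(123)$ to $x_i$ if $x_{i+j}=5$. Start with $V\leq\Phi$ and take commutators with
each $t_j$ in turn, as in Lemma \ref{lemma:gates}. We find that $\Phi$ contains,
for every $v\in V$, the permutation which applies $v$ to $x_i$ if all the other
letters of the window are $5$. Let $V_r\leq\cP$ be the corresponding group of
automorphisms.

A point of period less than $2r+1$ has no isolated position, so it is fixed by
$V_r$. The points of period $2r+1$ moved by $V_r$ are the shifts of the
repetitions of $d\,5^{2r}$, with $d\in D$. They form four shift orbits, which
$V_r$ permutes transitively. Proposition \ref{proposition:klein} now completes
the proof of Theorem \ref{theorem:paut}.

\end{document}
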